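\documentclass[]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\title[Boundary Divisors of Meromorphic Strata]{Boundary Divisors of Strata of Meromorphic Differentials and the Effective Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which boundary divisors of the multi-scale compactification of a stratum of meromorphic differentials are extremal in the pseudoeffective cone, answering a question of Chen, Devkota, Grushevsky and M\"oller. In dimension at least two they are all extremal and rigid, apart from one series of exceptions in genus one. The same answer holds for meromorphic $k$-differentials. The main step shows that $\delta_0$ is not pseudoeffective on any family of irreducible one-nodal curves of genus $g\geq 2$ with at least $2g-2$ moduli.
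\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The pseudoeffective cone $\Eff(X)$ of a projective variety $X$ is the closure of the cone spanned by numerical classes of effective divisors. It governs much of the birational geometry of $X$. For a moduli space it can be complicated. For instance, it is not polyhedral for many of the spaces $\Mb_{g,n}$, cf. \cite{CC} and \cite{Mul}. A first step is to decide whether the boundary divisors span edges of this cone.

\begin{definition}
Let $D$ be a prime divisor on a normal $\mathbb Q$-factorial projective variety $X$. We call $D$ \emph{extremal} if its class spans an extremal ray of $\Eff(X)$. We call it \emph{rigid} if every effective divisor numerically proportional to $D$ is a multiple of $D$.
\end{definition}

Let $\mu=(m_1,\ldots,m_n)$ be integers with sum $2g-2$, where entries equal to $0$ are allowed. The projectivized stratum $\mathcal P(\mu)\subset\mathcal M_{g,n}$ consists of the pointed curves with $\sum m_iz_i\sim K_C$. It is called \emph{meromorphic} if some $m_i$ is negative, and then it has pure dimension $2g-3+n$. Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM} compactified it by the space $\Pb(\mu)$ of projectivized multi-scale differentials.

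The irreducible boundary divisors of $\Pb(\mu)$ are of three kinds. The general curve of a \emph{vertical} divisor has two levels, and each node joins the upper level to the lower one. The general curve of a \emph{horizontal} divisor has a single node, where the differential has simple poles. This node is either \emph{separating} or \emph{non-separating}.

Chen, Devkota, Grushevsky and M\"oller recently proved the following, cf. \cite{CDGM}.

\begin{proposition}
The irreducible vertical boundary divisors of a connected component of a stratum of holomorphic differentials are extremal in its effective cone.
\end{proposition}

Their argument uses the Zariski density of Teichm\"uller curves. They point out that no general analogue of these curves is known for meromorphic strata, and they leave the following problem open.

\begin{question}[\cite{CDGM}]
Which irreducible boundary divisors of which meromorphic strata are extremal?
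\end{question}

Our main result is a complete answer. On a curve every point is trivially extremal, so we assume that the dimension is at least two.

\begin{theorem}
\label{main}
Let $X$ be a connected component of a meromorphic stratum $\Pb(\mu)$ with $\dim X\geq 2$, and let $D$ be an irreducible boundary divisor of $X$.
\begin{enumerate}
\item Suppose that $g=1$, that $\mu=(m,-m,0,\ldots,0)$ up to order, and that $D$ is horizontal and non-separating. Then $D$ is neither extremal nor rigid.
\item In all other cases, $D$ is extremal and rigid.
\end{enumerate}
\end{theorem}

In particular, there is no exception when every marked point is a zero or a pole.

For vertical divisors no special test curves are needed. The following holds for every $\mu$.

\begin{theorem}
\label{vertical}
Let $D$ be an irreducible vertical divisor of $\Pb(\mu)$. Let $B\to D$ be a non-constant map from a smooth complete curve whose image is contained in no other boundary divisor. Then $D\ldotp B<0$.
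\end{theorem}

This is a short deduction from a normal bundle formula of Costantini, M\"oller and Zachhuber \cite{CMZ1}. The separating horizontal divisors behave in the same way.

The difficulty lies with the non-separating horizontal divisors. Such a divisor can cross itself, and the crossings contribute positively to its normal bundle. We handle it by a statement about $\Mb_g$ that does not involve strata. Let $\delta_0$ be the class of the divisor $\Delta_0$ of curves with a non-separating node, and let $\xi:\Mb_{g-1,2}\to\Mb_g$ be the gluing map.

\begin{theorem}
\label{delta}
Let $g\geq 2$, and let $u:Y\to\Mb_{g-1,2}$ be a morphism from a smooth projective variety. If $u(Y)$ meets $\mathcal M_{g-1,2}$ and has dimension at least $2g-2$, then $u^*\xi^*\delta_0$ is not pseudoeffective.
\end{theorem}

Some bound on the dimension is necessary. A general pencil of plane cubics with two base points identified has degree $12-2=10$ against $\delta_0$. So for $g=2$ the bound is sharp.

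To prove Theorem \ref{delta} we test against the top Chern class of the Hodge bundle, which is nonnegative on effective cycles and vanishes outside compact type. Products of tautological classes were used in place of moving curves by Pandharipande \cite{P}, and the positivity of the top Hodge class was exploited by Keel and Sadun \cite{KS}. We need a strict inequality. It comes from a condition on the multiplication of differentials, of the kind used by Colombo and Pirola \cite{CP} to prove that covers of elliptic curves are dense in subvarieties of $\mathcal M_g$ of small codimension. Here the condition also involves a differential of the third kind.

In section 2 we study normal bundles and prove Theorems \ref{vertical} and \ref{delta}. In section 3 we deduce Theorem \ref{main}, extend it to $k$-differentials, and give an application to Hurwitz spaces. The ground field is $\mathbb C$. Moduli spaces are regarded as stacks, their cones of divisors are those of the coarse spaces, and varieties are irreducible.

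\section{The geometry of the boundary}

\subsection{A criterion for extremality}\

We will verify the following property.

\begin{definition}
A prime divisor $D$ on a normal $\mathbb Q$-factorial projective variety is \emph{negative} if there is a generically finite surjection $Y\to D$ from a smooth projective variety such that $D|_Y$ is not pseudoeffective.
\end{definition}

The next lemma is a form of the usual covering curve criterion, cf. \cite{CC}.

\begin{lemma}
\label{criterion}
A negative divisor is extremal and rigid.
\end{lemma}

\begin{proof}
Choose a real curve class $\gamma$ on $Y$ that is nonnegative on effective divisors and has $D\ldotp\gamma<0$. Let $P\subset\Eff(X)$ be the closed cone spanned by the prime divisors other than $D$. Then $\gamma$ is nonnegative on $P$. Since $\Eff(X)$ contains no line, the sum $\mathbb R_{\geq0}D+P$ is closed, so it equals $\Eff(X)$.

Suppose that $D\equiv(aD+R)+(a'D+R')$ with $a,a'\geq0$ and $R,R'\in P$. Then
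$$(1-a-a')D\equiv R+R'.$$
Pairing with $\gamma$ gives $1-a-a'\leq0$. As $\Eff(X)$ contains no line, both sides vanish and $R\equiv R'\equiv0$. Hence $D$ is extremal. The same computation shows that if $D\equiv aD+R$, with $R$ an effective divisor not containing $D$, then $R=0$. Hence $D$ is rigid.
\end{proof}

We also recall a classical fact about cotangent line classes.

\begin{lemma}
\label{psi}
Let $B\to\Mb_{g,n}$ be a non-constant map from a smooth complete curve whose image meets $\mathcal M_{g,n}$. Then $\psi_i\ldotp B>0$ for every $i$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be the sections of the family $S\to B$, and put $L=\omega_{S/B}(\sum\sigma_j)$. The number $L^2=\kappa_1\ldotp B$ is positive because $\kappa_1$ is ample \cite{Co}. Since $L\ldotp\sigma_i=0$, the Hodge index theorem gives $\psi_i\ldotp B=-\sigma_i^2>0$.
\end{proof}

\subsection{Vertical divisors}\

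We use the following facts from \cite{BCGGM}. The space $\Pb(\mu)$ is a smooth proper Deligne--Mumford stack with normal crossing boundary, and it has a morphism $\phi$ to $\Mb_{g,n}$. Its coarse space is projective by \cite{CCM}.

A point of $\Pb(\mu)$ has an underlying stable curve whose components are arranged in levels. Each component $v$ carries a nonzero differential $\omega_v$, of order $m_i$ at $z_i$ and with no zeros or poles other than marked points and nodes. At a horizontal node, which joins components on the same level, there are simple poles with opposite residues. At a vertical node $e$ the orders are $\kappa_e-1$ on the upper branch and $-\kappa_e-1$ on the lower branch, for some integer $\kappa_e\geq1$. These data, taken up to one scalar per level, determine the point up to finitely many choices.

In a local chart the boundary is a union of coordinate hyperplanes. There is one coordinate for each horizontal node, namely its smoothing parameter, and one coordinate $t_j$ for each passage between consecutive levels. Up to a unit, the smoothing parameter of a vertical node $e$ is
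\begin{equation}
\label{node}
f_e=\prod_{j\ \mathrm{crossed\ by}\ e}t_j^{\ell_j/\kappa_e},
\end{equation}
where $\ell_j$ is the least common multiple of the $\kappa$'s of the nodes crossing the passage $j$.

Attach to a passage the sum of $2g_v-2+n_v$ over all components above it, where $n_v$ counts marked points and branches of nodes. This number does not change when the other passages or the horizontal nodes are smoothed, so it is an invariant of the vertical divisor $\{t_j=0\}$. By stability it is different for different passages at one point. Let $V_r$ be the union of the vertical divisors with invariant $r$. We conclude that $V_r$ is smooth, so its irreducible components are smooth and disjoint.

\begin{proof}[Proof of Theorem \ref{vertical}]
Let $\Gamma$ be the two-level dual graph of a general point of $D$. After a finite base change, the nodes of the general fiber over $B$ and their branches are labeled. Cutting the family along these nodes gives maps $B\to\Mb_{g_v,n_v}$, one for each vertex $v$ of $\Gamma$. Each of them meets the interior.

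Fix an edge $e$ of $\Gamma$ with branches $e^+$ and $e^-$. Near the image of a point $b\in B$, let $t$ be a local equation of $D$. Then (\ref{node}) reads $f_e=t^aw$. Here $a$ is a positive integer independent of $b$, and $w$ vanishes at $b$ exactly when $e$ crosses a second passage there.

The form $df_e$ generates the conormal line of the branch of the boundary of $\Mb_{g,n}$ belonging to $e$. This line is the tensor product of the cotangent lines at $e^+$ and $e^-$. The rule $df_e\mapsto w\,(dt)^{\otimes a}$ does not depend on the local equations, so it defines a map on $B$ from this line bundle to $\mathcal O(-aD)$. The map is generically an isomorphism. Hence
\begin{equation}
\label{normal}
-a\,D\ldotp B=(\psi_{e^+}+\psi_{e^-})\ldotp B+\epsilon_e,
\end{equation}
where $\epsilon_e\geq0$ counts, with positive multiplicities, the points at which $e$ crosses a second passage. This is the formula of \cite{CMZ1} mentioned in the introduction.

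Suppose that $D\ldotp B\geq0$. Every vertex has an edge. So by (\ref{normal}) and Lemma \ref{psi}, all the maps $B\to\Mb_{g_v,n_v}$ are constant and all $\epsilon_e$ vanish. In particular no fiber has new nodes. Every passage of a connected graph is crossed by some edge, and every edge of $\Gamma$ crosses the passage of $D$. Therefore no fiber has a second passage, and the level graph is $\Gamma$ over all of $B$.

Now each $\omega_v$ is a multiple of a fixed differential on a fixed curve. For two vertices on the same level, the ratio of the two multiples is a regular function on $B$, hence a constant. Thus $B$ has finite image, a contradiction.
\end{proof}

\begin{corollary}
\label{vertneg}
An irreducible vertical divisor of positive dimension is negative.
\end{corollary}

\begin{proof}
Choose a generically finite surjection $Y\to D$ with $Y$ smooth and projective, and apply Theorem \ref{vertical} to a general complete intersection curve in $Y$.
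\end{proof}

\subsection{Separating horizontal divisors}\

\begin{proposition}
\label{separating}
An irreducible separating horizontal divisor $D$ of positive dimension is negative.
\end{proposition}

\begin{proof}
The divisor $D$ maps into some $\Delta_{i,S}\subset\Mb_{g,n}$. A side of genus $i$ without marked points would carry a canonical divisor of degree $-1=2i-2$. So both $S$ and its complement are nonempty.

It follows that $\Delta_{i,S}$ does not cross itself. Indeed, the $S$-sides of two nodes of this type would be nested, and the part of the curve between the two nodes would have genus zero and no marked points, contradicting stability. Hence $\delta_{i,S}$ restricts to $-\psi_+-\psi_-$ on $\Delta_{i,S}$, where $\psi_\pm$ belong to the two branches of the node.

The matching of residues shows that a general point of $D$ is determined by its pointed curve. So $\phi|_D$ is generically finite. Take $Y\to D$ as before and a general complete intersection curve $B\subset Y$. Lemma \ref{psi} gives $\delta_{i,S}\ldotp B<0$. We have $\phi^*\delta_{i,S}=cD+R$, with $c>0$ and $R$ effective not containing $D$. Therefore $D\ldotp B<0$.
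\end{proof}

\subsection{The class $\delta_0$}\

In this subsection we prove Theorem \ref{delta}. Put $h=g-1\geq1$ and $d=\dim Y$, so that $d\geq2h\geq h+1$. Write $(C,p,q)$ for the pointed curves in the family, and omit $u^*$ from the notation. Let $Y^{ct}$ be the open set where $C$ is of compact type. Pseudoeffective classes pull back to pseudoeffective classes under blow-ups, so we may assume that the complement of $Y^{ct}$ is a normal crossing divisor.

Let $\mathbb E$ be the Hodge bundle of rank $h$ on $Y$, put $\lambda_h=c_h(\mathbb E)$, and fix an ample class $A$. Our test class is
$$\gamma=\lambda_hA^{d-h-1}.$$
Let $\pi:W\to Y$ be the bundle of rank one quotients of $\mathbb E$, and put $\zeta=c_1(\mathcal O_W(1))$. The class $\zeta$ is nef by the semipositivity of $\mathbb E$, cf. \cite{Ko}. Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ from \cite{Mu} gives $\pi_*\zeta^{2h-1}=\lambda_h$. Thus for every divisor class $Z$ on $Y$,
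\begin{equation}
\label{segre}
Z\ldotp\gamma=\zeta^{2h-1}\ldotp\pi^*A^{d-h-1}\ldotp\pi^*Z.
\end{equation}
In particular $\gamma$ is nonnegative on pseudoeffective classes. It vanishes on divisors supported outside $Y^{ct}$, because on a finite cover of such a divisor the residue at a non-separating node gives a trivial quotient of $\mathbb E$.

Let $\delta_{irr}$ be the class of the non-separating boundary of $\Mb_{h,2}$. A node that separates $p$ from $q$ becomes non-separating after gluing. Hence
\begin{equation}
\label{pullback}
\xi^*\delta_0=\delta_{irr}-\Theta,\qquad\Theta=\psi_p+\psi_q-\sum_{i=1}^{h-1}\delta_{i,\{p\}}.
\end{equation}
It remains to show that $\Theta\ldotp\gamma>0$.

We need two facts about $\Theta$, both of which can be found in \cite{Ha}. Let $\nu=[p-q]$ be the Abel--Jacobi section of the family of Jacobians over $Y^{ct}$.
\begin{enumerate}
\item On $Y^{ct}$, the class $\Theta$ is the class of the pullback by $\nu$ of the biextension line bundle, that is, of the Poincar\'e bundle restricted to the diagonal. The curvature form $T$ of its canonical metric is semipositive. It is the pullback of twice the translation invariant polarization form in real period coordinates. So $T(v,\bar v)=0$ only if the real period coordinates of $\nu$ have derivative zero along the complex line spanned by $v$.
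\item By Lear's theorem, a positive power of this line bundle extends to $Y$ in such a way that its metric extends continuously away from the singular locus of the boundary.
\end{enumerate}
Plurisubharmonic functions extend across subsets of codimension two. So $T$ extends to a closed positive current on $Y$, whose class differs from $\Theta$ by a $\mathbb Q$-divisor supported outside $Y^{ct}$. Therefore
\begin{equation}
\label{current}
\Theta\ldotp\gamma=[T]\ldotp\gamma.
\end{equation}

The following lemma reduces the positivity of this number to a question at one point. It is an instance of a familiar gluing argument, cf. \cite{Bo}.

\begin{lemma}
\label{glue}
Let $W$ be a smooth projective variety of dimension $N$. Let $L_1,\ldots,L_{N-1}$ be nef line bundles, with smooth metrics of semipositive curvature $\omega_i$ on a Zariski open set $U$. Assume that each metric is bounded below by a smooth metric defined on all of $W$. Let $T$ be a closed positive $(1,1)$-current on $W$ that is smooth on $U$. If $\omega_1\wedge\cdots\wedge\omega_{N-1}\wedge T$ is positive at some point $z\in U$, then $L_1\cdots L_{N-1}\ldotp[T]>0$.
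\end{lemma}

\begin{proof}
Write $\omega_i=\theta_i+dd^c\varphi_i$, with $\theta_i$ smooth on $W$ and $\varphi_i$ bounded above. Choose a section $s$ of an ample line bundle that vanishes on $W\setminus U$ but not at $z$. Give this bundle a metric of positive curvature $\omega$. Let $K$ be a closed ball around $z$ on which $s\neq0$.

Fix $\varepsilon>0$. Since $L_i$ is nef, there is a smooth function $\rho_i$ with $\theta_i+\varepsilon\omega+dd^c\rho_i\geq0$. The function $\varphi_i+\varepsilon\log|s|^2$ tends to $-\infty$ along $\{s=0\}$, and elsewhere
$$\theta_i+\varepsilon\omega+dd^c(\varphi_i+\varepsilon\log|s|^2)=\omega_i.$$
Take the regularized maximum of this function and $\rho_i-c$, for a large constant $c$. We get a smooth semipositive form on $W$ in the class $c_1(L_i)+\varepsilon[\omega]$ that agrees with $\omega_i$ on $K$. Hence
$$\prod_i\big(c_1(L_i)+\varepsilon[\omega]\big)\ldotp[T]\ \geq\ \int_K\omega_1\wedge\cdots\wedge\omega_{N-1}\wedge T.$$
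The right side is positive and independent of $\varepsilon$. Now let $\varepsilon$ tend to zero.
\end{proof}

Next we find the point. Choose $y\in Y$ such that $C$ is smooth and $du_y$ has rank at least $2h$. The cotangent space of $\mathcal M_{h,2}$ at $(C,p,q)$ is $H^0(2K_C+p+q)$. We write $\langle v,Q\rangle$ for the pairing of $v\in T_yY$ with an element $Q$ of this space.

\begin{lemma}
\label{multiply}
There is a nonzero $\alpha\in H^0(K_C)$ such that the map
$$T_yY\to H^0(K_C+p+q)^\vee,\qquad v\mapsto\big(\beta\mapsto\langle v,\alpha\beta\rangle\big)$$
is surjective.
\end{lemma}

\begin{proof}
Let $I\subset H^0(2K_C+p+q)$ be the annihilator of $T_yY$. Its dimension is at most $(3h-1)-2h=h-1$. We need an $\alpha$ such that no nonzero product $\alpha\beta$ lies in $I$.

If $Q=\alpha\beta$ is nonzero, then the divisor of $\alpha$ is contained in the effective divisor of $Q$. So each point of $\mathbb P(I)$ excludes only finitely many points $[\alpha]$. The excluded points thus form a set of dimension at most $h-2$, while $\mathbb PH^0(K_C)$ has dimension $h-1$.
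\end{proof}

\begin{proposition}
\label{positive}
We have $\Theta\ldotp\gamma>0$.
\end{proposition}

\begin{proof}
Let $U\subset W$ be the open set lying over smooth curves. Give $\mathcal O_W(1)|_U$ the quotient of the Hodge metric, and let $\omega_\zeta$ be its curvature. Near a singular fiber, the Hodge norm dominates the $L^2$ norm over a union of small discs, one in the smooth part of each component. Hence this metric is bounded below as Lemma \ref{glue} requires. Let $\omega_A$ be a K\"ahler form in the class $A$.

Take $\alpha$ as in Lemma \ref{multiply}, and let $z\in W$ be the quotient $\mathbb E_y\to\mathbb E_y/\alpha^\perp$. We apply Griffiths' curvature formula \cite{Gr}, using the splitting of $T_zW$ given by the Chern connection. It says that $\omega_\zeta$ is semipositive, and that at $z$ it is the sum of the Fubini--Study form on the fiber and a positive multiple of $v\mapsto\|v\cup\alpha\|^2$ on $T_yY$. Here $v\cup\alpha\in H^1(\mathcal O_C)=H^0(K_C)^\vee$ is the functional $\beta\mapsto\langle v,\alpha\beta\rangle$. So the kernel of $\omega_\zeta$ at $z$ projects isomorphically onto
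$$N_\alpha=\{v\in T_yY\ |\ v\cup\alpha=0\}.$$
By Lemma \ref{multiply}, $N_\alpha$ has codimension $h$. Hence $\omega_\zeta$ has rank $2h-1$ at $z$. The same lemma provides $v\in N_\alpha$ and $\eta\in H^0(K_C+p+q)$ with $\langle v,\alpha\eta\rangle\neq0$.

We claim that $T(v,\bar v)>0$. Choose a path from $q$ to $p$. For $y'$ near $y$, there is a unique $b(y')\in H_1(C,\mathbb R)$ over which all holomorphic differentials on the fiber at $y'$ have the same integrals as over the path. These are the real period coordinates of $\nu$. Let $c\in H_1(C,\{p,q\};\mathbb R)$ be the path minus $b(y)$, regarded as a flat family of relative cycles. Extend $\alpha$ to a local holomorphic section of $\mathbb E$. Then
$$\int_c\alpha_{y'}=\int_{b(y')-b(y)}\alpha_{y'}.$$
If $T(v,\bar v)=0$, the right side has derivative zero along $v$. So $c$ annihilates the Gauss--Manin derivative $\nabla_v\alpha\in H^1(C,\{p,q\};\mathbb C)$. By construction $c$ also annihilates $H^0(K_C)$.

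The image of $\nabla_v\alpha$ in
$$H^1(C,\{p,q\};\mathbb C)/H^0(K_C)=H^1(\mathcal O_C(-p-q))=H^0(K_C+p+q)^\vee$$
is the cup product of $\alpha$ with the Kodaira--Spencer class, that is, the functional $\beta\mapsto\langle v,\alpha\beta\rangle$. It is nonzero and maps to zero in $H^1(\mathcal O_C)$. Therefore, modulo $H^0(K_C)$, the class $\nabla_v\alpha$ is a nonzero element of the line
$$\ker\big(H^1(C,\{p,q\};\mathbb C)\to H^1(C,\mathbb C)\big).$$
But $c$ is nonzero on this line, since $\partial c=p-q$. This contradiction proves the claim.

On the $(d-h)$-dimensional kernel of $\omega_\zeta$, the form $\pi^*\omega_A$ is positive definite, and $\pi^*T$ is semipositive and nonzero. It follows that
$$\omega_\zeta^{2h-1}\wedge\pi^*\omega_A^{d-h-1}\wedge\pi^*T>0\quad\mbox{at } z.$$
The proposition now follows from Lemma \ref{glue}, (\ref{segre}) and (\ref{current}).
\end{proof}

By (\ref{pullback}) and Proposition \ref{positive}, we get $\xi^*\delta_0\ldotp\gamma=-\Theta\ldotp\gamma<0$. This proves Theorem \ref{delta}. We will use it in the following form.

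\begin{corollary}
\label{general}
Let $X$ be a normal $\mathbb Q$-factorial projective variety with a morphism to the coarse space of $\Mb_g$, $g\geq2$, whose image is not contained in $\Delta_0$. Let $D$ be a prime divisor of $X$ whose general point maps to an irreducible curve with one node. If the image of $D$ has dimension at least $2g-2$, then $D$ is negative.
\end{corollary}

\begin{proof}
Choose a generically finite surjection $Y\to D$, with $Y$ smooth and projective, such that the map to $\Delta_0$ lifts to $\Mb_{g-1,2}$. The pullback of $\delta_0$ to $X$ is $cD+R$, with $c>0$ and $R$ effective not containing $D$. If $D|_Y$ were pseudoeffective, then so would be $\delta_0|_Y$, contrary to Theorem \ref{delta}.
\end{proof}

\section{Applications}

In the first two subsections, $X$ is as in Theorem \ref{main} and $D$ is an irreducible non-separating horizontal divisor. A general point of $D$ is given by an irreducible one-nodal curve $C$, together with distinct smooth points $z_i$ such that
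$$\mathcal O_C\Big(\sum m_iz_i\Big)\cong\omega_C.$$

\subsection{Strata of genus at least two}\

\begin{proposition}
\label{high}
If $g\geq2$, then $D$ is negative.
\end{proposition}

\begin{proof}
We have $\dim D=2g-4+n$. By Corollary \ref{general}, it is enough to show that for fixed $C$ the possible $(z_1,\ldots,z_n)$ form a set of dimension at most $n-2$. Order the entries so that $m_1>0>m_2$. We show that fixing $z_3,\ldots,z_n$ leaves finitely many pairs $(z_1,z_2)$.

Otherwise there is a smooth connected curve $B$ with two distinct maps $z_1,z_2$ to the smooth locus of $C$, not both constant, such that $m_1z_1+m_2z_2$ is constant in $\mathrm{Pic}(C)$. Differentiating gives
\begin{equation}
\label{abel}
m_1z_1^*\beta+m_2z_2^*\beta=0\quad\mbox{for all }\beta\in H^0(\omega_C).
\end{equation}
So neither map is constant, and $z_1$ and $z_2$ have the same image under the canonical morphism $C\to\mathbb P^{g-1}$. This morphism therefore has degree at least two onto its image. The image is nondegenerate, so its degree is at least $g-1$. As $\deg\omega_C=2g-2$, the morphism is a double cover of a rational normal curve.

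The divisors $z_1+z_2$ are then fibers of a fixed map to $\mathbb P^1$, whence $z_1^*\beta+z_2^*\beta=0$ for all $\beta$. Together with (\ref{abel}) this forces $m_1=m_2$, a contradiction.
\end{proof}

\subsection{Strata of genus one}\

Now let $g=1$. Then $\dim X=n-1$, so $n\geq3$. Identify the smooth locus of $C$ with $\mathbb C^*$. The differential is a multiple of $\prod(x-z_i)^{m_i}dx/x$, and its residues at $0$ and $\infty$ are opposite if and only if
\begin{equation}
\label{torus}
\prod z_i^{m_i}=1.
\end{equation}
Thus $D$ corresponds to a connected component of the subgroup of $(\mathbb C^*)^n$ defined by (\ref{torus}).

\begin{proposition}
\label{three}
If $g=1$ and at least three of the $m_i$ are nonzero, then $D$ is negative.
\end{proposition}

\begin{proof}
The hyperplane $\sum m_iw_i=0$ is none of the hyperplanes $w_i=w_j$. So it contains an integer vector $w$ with distinct entries. For a general point $(c_i)$ of $D$, the points $z_i=c_it^{w_i}$ stay in $D$. Let $x_0\in D$ be their limit as $t\to0$. Its stable curve is a cycle of $n$ rational components, each with one marked point.

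On a component whose marked point has $m_i\neq0$, the orders at the two nodes add up to $-2-m_i\neq-2$. So one of these nodes is vertical, and it is non-separating. By (\ref{node}), some vertical divisor through $x_0$ is contained in the preimage of $\Delta_0$. Hence $\phi^*\delta_0=cD+R$, where $c>0$ and $R$ is an effective divisor that meets $D$ without containing it.

In genus one, $\delta_0$ is pulled back from the $j$-line, and $D$ maps to a point there. So for any generically finite surjection $Y\to D$ we have $cD|_Y\equiv-R|_Y$. The divisor $R|_Y$ is effective and nonzero. Therefore $D|_Y$ is not pseudoeffective.
\end{proof}

\begin{proposition}
\label{exception}
If $g=1$ and $\mu=(m,-m,0,\ldots,0)$ with $n\geq3$, then $D$ is neither extremal nor rigid.
\end{proposition}

\begin{proof}
On the interior of $X$, the class $z_1-z_2$ has a fixed order $N\geq2$ dividing $m$, and the other marked points are free. Forgetting them maps $X$ onto the closure $B\subset\Mb_{1,2}$ of the modular curve $Y_1(N)$. The divisor $D$ maps to the point $b_0$ given by the irreducible nodal curve with $z_1/z_2$ equal to a fixed root of unity.

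We claim that $D$ is the only divisor over $b_0$. Such a divisor is a boundary divisor whose general dual graph contains a cycle. If it is horizontal, it equals $D$, because the possible $z_3,\ldots,z_n$ form an irreducible variety.

Suppose it is vertical. Forgetting $z_3,\ldots,z_n$ leaves an irreducible curve. So $z_1$ and $z_2$ belong to the same vertex of the cycle, in the sense that they lie on it or on rational trees attached to it. Hence for each vertex of the cycle the orders of the marked points belonging to it add up to zero. By a degree count, the orders at its two nodes in the cycle then add up to $-2$. But on an upper level vertex of the cycle both orders are nonnegative. This proves the claim.

Thus a multiple of $D$ is the pullback of an effective divisor on the normalization of $B$. So $D$ is nef, it is not rigid, and it is numerically proportional to every fiber.

The Tate curve $\mathbb C^*/q^{\mathbb Z}$ with $z_1/z_2=q^{1/N}$ degenerates to a point $b_1\in B$ whose curve has two components, each with one marked point. No horizontal divisor lies over $b_1$. So $D$ is numerically a positive combination of vertical divisors. These are negative by Corollary \ref{vertneg}, so none of them is proportional to the nef class $D$. Therefore $D$ is not extremal.
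\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{exception}. Vertical divisors and separating horizontal divisors are negative by Corollary \ref{vertneg} and Proposition \ref{separating}. Non-separating horizontal divisors do not occur in genus zero. In the remaining cases they are negative by Propositions \ref{high} and \ref{three}. Part (2) now follows from Lemma \ref{criterion}.
\end{proof}

\subsection{Strata of $k$-differentials}\

Let $k\geq2$, and let $\mu$ have sum $k(2g-2)$ and at least one negative entry. The locus $\sum m_iz_i\sim kK_C$ again has dimension $2g-3+n$. We use the following properties of its multi-scale compactification, cf. \cite{CMZ2} and \cite{CMS}.

Each component $X$ is projective with finite quotient singularities and maps to $\Mb_{g,n}$. Its boundary divisors are vertical or horizontal as before. At a horizontal node there are poles of order $k$ with matching $k$-residues. At a vertical node the two orders add up to $-2k$, and the upper one is greater than $-k$. Labeling the preimages of the marked points on the canonical cyclic cover gives a finite Galois cover $X'\to X$. The canonical cover defines a morphism with finite fibers from $X'$ to a multi-scale space of abelian differentials, and it preserves levels.

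\begin{corollary}
Theorem \ref{main} holds for these strata of $k$-differentials, with the same exceptions.
\end{corollary}

\begin{proof}
Let $D$ be vertical. Its preimage in $X'$ maps into one of the smooth divisors $V_r$ of section 2.2, and generically into no other boundary divisor. The invariant $r$ does not depend on labels, so the pullback of $V_r$ descends to an effective $\mathbb Q$-divisor $cD+R$ on $X$, with $c>0$ and $R$ not containing $D$. By Theorem \ref{vertical}, this divisor has negative degree on a general complete intersection curve in a cover of $D$. Hence $D$ is negative.

For horizontal divisors the earlier proofs apply with the following changes. In Proposition \ref{separating}, both sides carry marked points because $-k\neq k(2i-2)$. In Proposition \ref{high}, the condition becomes $\mathcal O_C(\sum m_iz_i)\cong\omega_C^{k}$, which does not affect the argument. In genus one, the $k$-differential is a multiple of $\prod(x-z_i)^{m_i}(dx/x)^k$, and equation (\ref{torus}) is unchanged. The sums $-2-m_i$ and $-2$ in Propositions \ref{three} and \ref{exception} become $-2k-m_i$ and $-2k$, and the orders on an upper level vertex are greater than $-k$.
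\end{proof}

\subsection{Hurwitz spaces}\

Corollary \ref{general} applies to other moduli spaces as well. Let $\overline{\mathcal H}_{d,g}$ be the normalized space of degree $d$, genus $g$ simply branched admissible covers of a rational curve. It is projective with finite quotient singularities.

\begin{corollary}
Let $g\geq3$ and $d\geq2$. Let $D$ be a boundary component of $\overline{\mathcal H}_{d,g}$ along which two branch points with the same monodromy collide, while the other branch points still generate a transitive group. Then $D$ is extremal and rigid.
\end{corollary}

\begin{proof}
The general stable curve over $D$ is obtained from a general degree $d$ cover $C\to\mathbb P^1$ of genus $h=g-1\geq2$ by identifying two points of a general fiber. By the classical dimension formula for gonal loci, the curves $C$ have
$$\min(2h+2d-5,\ 3h-3)\geq2h-1$$
moduli. The choice of the fiber adds one more. So the image of $D$ has dimension at least $2g-2$, and we conclude by Corollary \ref{general} and Lemma \ref{criterion}.
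\end{proof}

\begin{remark}
The proof of Proposition \ref{high} needs two marked points with different nonzero orders. For a primitive $k$-differential with a single zero, a horizontal divisor has dimension $2g-3$, one less than Theorem \ref{delta} requires. Our results do not decide this case.
\end{remark}

\begin{question}
For $k\geq3$, is every horizontal boundary divisor of a stratum of primitive $k$-differentials with a single zero extremal?
\end{question}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[Bo]{Bo} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[CC]{CC} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\Mb_{1,n}$}, Math. Ann. 359 (2014).

\bibitem[CCM]{CCM} D. Chen, M. Costantini and M. M\"oller, \emph{On the Kodaira dimension of moduli spaces of Abelian differentials}, Camb. J. Math. 12 (2024).

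\bibitem[CDGM]{CDGM} D. Chen, P. Devkota, S. Grushevsky and M. M\"oller, \emph{Non-trivial and non-tautological cohomology of strata of differentials}, arXiv:2602.22353.

\bibitem[CP]{CP} E. Colombo and G. P. Pirola, \emph{Some density results for curves with non simple Jacobians}, Math. Ann. 288 (1990).

\bibitem[Co]{Co} M. Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993).

\bibitem[CMS]{CMS} M. Costantini, M. M\"oller and J. Schwab, \emph{Chern classes of linear submanifolds with application to spaces of $k$-differentials and ball quotients}, arXiv:2303.17929.

\bibitem[CMZ1]{CMZ1} M. Costantini, M. M\"oller and J. Zachhuber, \emph{The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022).

\bibitem[CMZ2]{CMZ2} M. Costantini, M. M\"oller and J. Zachhuber, \emph{The area is a good enough metric}, Ann. Inst. Fourier 74 (2024).

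\bibitem[Gr]{Gr} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).

\bibitem[Ha]{Ha} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of Moduli, Vol. I, International Press, 2013.

\bibitem[KS]{KS} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\mathbb C$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem[Mul]{Mul} S. Mullane, \emph{Non-polyhedral effective cones from the moduli space of pointed curves}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Mu]{Mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry, Vol. II, Birkh\"auser, 1983.

\bibitem[P]{P} R. Pandharipande, \emph{Descendent bounds for effective divisors on $\Mb_g$}, J. Algebraic Geom. 21 (2012).

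\end{thebibliography}

\end{document}
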